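\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\tmeet}{T^{\mathrm{rw}}_{\mathrm{meet}}}
\newcommand{\davg}{d_{\mathrm{avg}}}

\title[Coalescing and branching SEP revisited]
{Coalescing and branching simple symmetric exclusion process revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
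Hartarsky, Martinelli and Toninelli bounded from above and below the
logarithmic Sobolev constant and the relaxation time of the coalescing and
branching simple symmetric exclusion process on a finite graph. We give a
short and elementary proof of all parts of their theorem, with explicit
constants. The main tool is an identity: the Dirichlet form of the process is
a multiple of the random walk energy of one extra particle added to a Bernoulli
configuration. The argument also removes the term involving the degrees and
the random walk mixing time from their main upper bound.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the coalescing and branching simple symmetric exclusion
process (CBSEP). Its particles walk on a graph, merge upon meeting and give
birth on neighbouring vertices. The model goes back to Schwartz \cite{Sch} and
is the additive dual of the biased voter model (see \cite{Gri}).

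For finite graphs, Hartarsky, Martinelli and Toninelli \cite[Theorem 1]{HMT}
estimated its logarithmic Sobolev constant and relaxation time in terms of
effective resistances and meeting times. They were motivated by the
Fredrickson--Andersen (FA) kinetically constrained models. Their theorem yields
$\ell^2$ versions of the mixing estimates of Pillai and Smith \cite{PS1,PS2}
for FA-$1$f, and it is an ingredient of the sharp threshold for FA-$2$f
\cite{HMT2}. Our purpose is to prove this theorem directly and in a somewhat
stronger form (see Theorem \ref{thm:main} and Corollary \ref{cor:HMT}). The
separate result \cite[Theorem 2]{HMT} on a generalised model is not discussed
here.

\subsection{The CBSEP model}
Fix a connected simple graph $G=(V,E)$ on $n\ge2$ vertices, with average degree
$\davg$. A configuration is the set $\omega\subset V$ of occupied vertices, and
$N(\omega)=|\omega|$. We write $\Omega$ for the set of all configurations and
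$\Omega_+=\Omega\setminus\{\varnothing\}$. We abbreviate $\omega\cup\{x\}$ and
$\omega\setminus\{x\}$ to $\omega\cup x$ and $\omega\setminus x$. For
$p\in(0,1)$ set $q=1-p$ and $p_*=\min(p,q)$. Let $\pi=\bigotimes_x\pi_x$ be the
product Bernoulli($p$) measure on $\Omega$, and put
\[
Z=\pi(\Omega_+)=1-q^n,\qquad \mu=\pi(\,\cdot\mid\Omega_+).
\]

For $e=\{x,y\}\in E$ let $\pi_e=\pi_x\otimes\pi_y$ and let $E_e$ be the event
$\{\omega\cap e\ne\varnothing\}$. CBSEP is the Markov chain on $\Omega_+$ with
generator
\begin{equation}\label{eq:gen}
\cL f=\sum_{e\in E}\one_{E_e}\bigl(\pi_e(f\mid E_e)-f\bigr).
\end{equation}
In words, each non-empty edge $\{x,y\}$ is refreshed at rate $1$. Its set of
occupied endpoints then becomes $\{x\}$, $\{y\}$ or $\{x,y\}$, with respective
probabilities $\frac q{1+q}$, $\frac q{1+q}$ and $\frac p{1+q}$. The chain is
irreducible and reversible w.r.t.\ $\mu$. Its Dirichlet form is
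\[
\cD(f)=-\mu(f\cL f)=\sum_{\{\omega,\omega'\}}\mu(\omega)\cL(\omega,\omega')
\bigl(f(\omega')-f(\omega)\bigr)^2,
\]
the sum being over unordered pairs of distinct states.

\subsection{Relationship with earlier proofs}
The only previous proof of the theorem that we know of is the original one. For
the main upper bound, it splits the entropy according to the value of $N$. At
fixed $N$ it uses the comparison theorem of Alon and Kozma \cite{AK} and the
logarithmic Sobolev inequality of Lee and Yau \cite{LY}. The law of $N$ is
treated by an appendix of estimates based on Miclo's criterion \cite{Mic},
followed by a comparison of consecutive levels of $N$. The upper bounds on the
relaxation time draw on results for FA-$1$f \cite{Blo,CMRT}, and the main lower
bound uses a coupling with coalescing random walks.

None of these steps is needed below. The two main bounds come from an identity
for $\cD$ (Lemma \ref{lem:id}), checked on a single edge. Since it includes a
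term for the empty configuration, it lets us work with the product measure
$\pi$, for which entropy and variance tensorise. The high density bound follows
from a maximum principle for the dual process.

Several ideas are borrowed. The functions $F_\omega$ of Section \ref{sec:proof},
their use with effective resistances, and a one-sided version of Lemma
\ref{lem:id} without the empty configuration appear in the proof of
\cite[Proposition 4.6]{HMT}. Extending a function to the missing configuration
is a device used for the spectral gap of FA-$1$f by Cancrini, Martinelli,
Roberto and Toninelli \cite[Section 6]{CMRT}. The test function for the main
lower bound follows Shapira's treatment of FA-$1$f \cite{Sha}. The duality
relation \eqref{eq:dual} is classical \cite{Sch,Gri}, as is the fact behind our
use of it: the size of the biased voter model is a time-changed biased random
walk (see \cite{BG}). We prove everything we need from these works. The only
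results quoted without proof are the textbook inequalities \eqref{eq:entvar}
and \eqref{eq:tensor}.

\section{Preliminaries}
We collect here the definitions and standard facts used in the statement and
the proof.

\subsection{Relaxation time and logarithmic Sobolev constant}
For a positive probability measure $\nu$ on a finite set, let
$\ent_\nu(f^2)=\nu\bigl(f^2\log(f^2/\nu(f^2))\bigr)$. The relaxation time
$\trel$ and the inverse logarithmic Sobolev constant $\alpha^{-1}$ of CBSEP are
the smallest constants such that
\[
\var_\mu(f)\le\trel\,\cD(f),\qquad \ent_\mu(f^2)\le\alpha^{-1}\cD(f)
\]
for all $f:\Omega_+\to\mathbb R$. Equivalently, $1/\trel$ is the smallest
non-zero eigenvalue of $-\cL$.

If $\nu_*$ is the smallest atom of $\nu$, then for every $f$
\begin{equation}\label{eq:entvar}
\ent_\nu(f^2)\le\bigl(2+\log(1/\nu_*)\bigr)\var_\nu(f).
\end{equation}
See \cite[Theorem A.1]{DSC}, which gives the smaller, optimal constant
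$\log(1/\nu_*-1)/(1-2\nu_*)$. For the product measure $\pi$ and every
$f:\Omega\to\mathbb R$ one has \cite[Theorems 3.1 and 4.10]{BLM}
\begin{equation}\label{eq:tensor}
\var_\pi(f)\le\sum_{x\in V}\pi\bigl(\var_{\pi_x}(f)\bigr),\qquad
\ent_\pi(f^2)\le\sum_{x\in V}\pi\bigl(\ent_{\pi_x}(f^2)\bigr).
\end{equation}
To pass from $\pi$ to $\mu$ we use
\begin{equation}\label{eq:restrict}
Z\var_\mu(f)\le\var_\pi(f),\qquad Z\ent_\mu(f^2)\le\ent_\pi(f^2).
\end{equation}
As in Holley and Stroock \cite{HS}, this holds because $Z\mu\le\pi$ and the
integrands are non-negative in
\[
\var_\nu(f)=\inf_{t\in\mathbb R}\nu\bigl((f-t)^2\bigr),\qquad
\ent_\nu(f^2)=\inf_{t>0}\nu\bigl(f^2\log(f^2/t)-f^2+t\bigr).
\]

\subsection{Resistance distance and meeting time}
The energy of $F:V\to\mathbb R$ is
\[
\cE(F)=\sum_{\{u,v\}\in E}\bigl(F(u)-F(v)\bigr)^2
=\sum_{x\in V}F(x)\sum_{u\sim x}\bigl(F(x)-F(u)\bigr).
\]
The effective resistance $\cR_{x,y}$ is the minimum of
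$\sum_{\{u,v\}\in E}\theta(u,v)^2$ over unit flows $\theta$ from $x$ to $y$,
with $\cR_{x,x}=0$. We set $\bar\cR_y=\frac1n\sum_x\cR_{x,y}$. Any such flow
satisfies $F(x)-F(y)=\sum_{\{u,v\}\in E}\theta(u,v)(F(u)-F(v))$, so the
Cauchy--Schwarz inequality gives $(F(x)-F(y))^2\le\cR_{x,y}\,\cE(F)$. Hence
\begin{equation}\label{eq:res}
\sum_{x\in V}\bigl(F(x)-F(y)\bigr)^2\le n\bar\cR_y\,\cE(F).
\end{equation}

Let $h(x,y)$ be the expected meeting time of two independent random walks
started at $x$ and $y$, each crossing every incident edge at rate $1$. Set
$\tmeet=n^{-2}\sum_{x,y}h(x,y)$. The function $h$ is symmetric and vanishes on
the diagonal. For $x\neq y$, conditioning on the first jump gives
\[
\sum_{u\sim x}\bigl(h(x,y)-h(u,y)\bigr)+\sum_{v\sim y}\bigl(h(x,y)-h(x,v)\bigr)=1.
\]
Multiplying by $h(x,y)$ and summing over $x$ and $y$, we obtain
\begin{equation}\label{eq:meet}
2\sum_{y\in V}\cE\bigl(h(\cdot,y)\bigr)=n^2\,\tmeet.
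\end{equation}

\section{Main results}
The following bounds hold with no restriction on the density. Their labels
match those of \cite[Theorem 1]{HMT}.

\begin{mainthm}\label{thm:main}
For every connected graph on $n\ge2$ vertices and every $p\in(0,1)$, CBSEP
satisfies
\begin{align*}
&\textup{(a)}&\alpha^{-1}&\le\frac{8}{p^2}\bigl(2+n\log(1/p_*)\bigr),
&\trel&\le\frac8{p^2};\\
&\textup{(b)}&\alpha^{-1}&\le2\bigl(2+\log(1/p_*)\bigr)\,n\max_y\bar\cR_y,
&\trel&\le2n\max_y\bar\cR_y;\\
&\textup{(c)}&\alpha^{-1}&\ge\frac n{4\davg},
&\trel&\ge\frac{1-\mu(N=1)}{p\,\davg};\\
&\textup{(d)}&\alpha^{-1}&\ge q^n\,|\log(1-q^n)|\,\tmeet,
&\trel&\ge q^{2n}\,\tmeet.
\end{align*}
\end{mainthm}

We next spell out the asymptotic form. As throughout \cite{HMT}, the parameter
is now assumed to stay bounded away from $1$.

\begin{cor}\label{cor:HMT}
Consider CBSEP with parameter $p=p_n$ on connected graphs $G_n$ with $n$
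vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $p=\Omega(1)$ we have $\alpha^{-1}=O(n)$ and $\trel=O(1)$.
\item For $p\le1/2$, and so in particular as $p\to0$, we have
\[
\alpha^{-1}\le8n|\log p|\max_y\bar\cR_y,\qquad\trel\le2n\max_y\bar\cR_y.
\]
\item The bounds of Theorem \ref{thm:main}\textup{(c)} hold for all $p$.
\item For $p=O(1/n)$ we have $\alpha^{-1}\ge\tmeet\,\Omega(1+|\log(np)|)$ and
$\trel\ge\tmeet\,\Omega(1)$.
\end{enumerate}
\end{cor}

Indeed, in (a) we have $p_*=\Omega(1)$, and in (b) we have $2\le3|\log p|$. In
(d) we have $q^n=\Omega(1)$ and $1-q^n\le np=O(1)$, so that
\[
|\log(1-q^n)|\ge\max\bigl(q^n,-\log(np)\bigr)=\Omega(1+|\log(np)|).
\]

Corollary \ref{cor:HMT} contains all of \cite[Theorem 1]{HMT}. In part (b) the
bound given there is
\begin{equation}\label{eq:old}
\alpha^{-1}\le c\max\Bigl(\frac{\davg d_{\max}^2}{d_{\min}^2}\,
T^{\mathrm{rw}}_{\mathrm{mix}}\log n,\ n|\log p|\max_y\bar\cR_y\Bigr),
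\end{equation}
where $d_{\min}$ and $d_{\max}$ are the extreme degrees and
$T^{\mathrm{rw}}_{\mathrm{mix}}$ is the mixing time of the lazy random walk. The
first term is therefore unnecessary, and removing it can gain a factor of order
$n$.

\begin{ex}
Take the star on $n$ vertices with $p=1/n$. The r.h.s.\ of \eqref{eq:old} is at
least of order $n^2\log n$. Since $\cR_{x,y}\le2$ and $\davg\le2$, Corollary
\ref{cor:HMT} gives $n/8\le\alpha^{-1}\le16n\log n$.
\end{ex}

\section{CBSEP---Proof of Theorem \ref{thm:main}}\label{sec:proof}
Given $f:\Omega_+\to\mathbb R$ and $\omega\in\Omega$, define
$F_\omega:V\to\mathbb R$ by
\[
F_\omega(x)=f(\omega\cup x).
\]
This also makes sense for $\omega=\varnothing$.

\begin{lem}\label{lem:id}
For every $f:\Omega_+\to\mathbb R$,
\[
Z\,\cD(f)=\frac p{1+q}\sum_{\omega\in\Omega}\pi(\omega)\,\cE(F_\omega).
\]
\end{lem}

\begin{proof}
Both sides are sums over edges. Fix an edge $\{u,v\}$ and the configuration
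$\xi$ outside it. Let $a$, $b$ and $c$ be the values of $f$ at $\xi\cup u$,
$\xi\cup v$ and $\xi\cup\{u,v\}$. After factoring out the probability of $\xi$,
the contribution to the l.h.s.\ is
\[
pq\Bigl(\frac q{1+q}(a-b)^2+\frac p{1+q}(a-c)^2+\frac p{1+q}(b-c)^2\Bigr).
\]
On the r.h.s., the four cases $\omega\cap\{u,v\}=\varnothing,\{u\},\{v\},\{u,v\}$
contribute
\[
\frac p{1+q}\Bigl(q^2(a-b)^2+pq\,(a-c)^2+pq\,(c-b)^2+0\Bigr),
\]
which is the same quantity.
\end{proof}

\subsection{Upper bounds---Proof of Theorem \ref{thm:main}(a) and (b)}
We begin with (a). For $B\subset V$ let $I_B$ be the indicator of
$\{\omega\cap B=\varnothing\}$. Refreshing a non-empty edge can change $I_B$
only if exactly one of its endpoints lies in $B$. For $e=\{x,y\}$ with $x\in B$
and $y\notin B$ we have
\[
\one_{E_e}\,\pi_e(I_B\mid E_e)=\frac q{1+q}\bigl(I_{B\setminus x}-I_{B\cup y}\bigr),
\qquad \one_{E_e}I_B=I_B-I_{B\cup y}.
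\]
Writing $\partial B$ for the set of such pairs $(x,y)$, we get from
\eqref{eq:gen} the duality relation
\begin{equation}\label{eq:dual}
-\cL I_B=\sum_{(x,y)\in\partial B}
\Bigl(I_B-\frac{qI_{B\setminus x}+I_{B\cup y}}{1+q}\Bigr).
\end{equation}
Let $f\not\equiv0$ satisfy $-\cL f=f/\trel$, and set
$g(B)=q^{-|B|/2}\mu(fI_B)$. By reversibility and \eqref{eq:dual},
\begin{equation}\label{eq:g}
\frac{g(B)}{\trel}=\sum_{(x,y)\in\partial B}
\Bigl(g(B)-\frac{\sqrt q}{1+q}\bigl(g(B\setminus x)+g(B\cup y)\bigr)\Bigr).
\end{equation}
We have $g(\varnothing)=\mu(f)=0$, and $g(V)=0$ because $I_V$ vanishes on
$\Omega_+$. On the other hand $g\not\equiv0$: if $\omega$ is inclusion-minimal
with $f(\omega)\ne0$, then $\mu(fI_{V\setminus\omega})=\mu(\omega)f(\omega)\ne0$.
Thus a set $B$ maximising $|g|$ is neither $\varnothing$ nor $V$, and
$\partial B\ne\varnothing$ since $G$ is connected. Dividing \eqref{eq:g} by
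$g(B)$ for this $B$ yields
\[
\frac1{\trel}\ge|\partial B|\Bigl(1-\frac{2\sqrt q}{1+q}\Bigr)
\ge\frac{(1-\sqrt q)^2}{1+q}\ge\frac{p^2}8.
\]
The bound on $\alpha^{-1}$ follows from \eqref{eq:entvar} for $\mu$, whose atoms
are all at least $p_*^n$. This proves (a).

We turn to (b). Let $f:\Omega_+\to\mathbb R$ be arbitrary. Fix a vertex $o$ and
extend $f$ to $\Omega$ by
\[
f(\varnothing)=f(\{o\}).
\]
For \emph{every} $\omega\in\Omega$ there is now a vertex $y$ with
$f(\omega)=F_\omega(y)$: take any $y\in\omega$, or $y=o$ if
$\omega=\varnothing$. Therefore, by \eqref{eq:res} and Lemma \ref{lem:id},
\begin{equation}\label{eq:main}
\begin{aligned}
\sum_{x\in V}\pi\bigl(\var_{\pi_x}(f)\bigr)
&=p\sum_{\omega\in\Omega}\pi(\omega)\sum_{x\in V}\bigl(F_\omega(x)-f(\omega)\bigr)^2\\
&\le pn\max_y\bar\cR_y\sum_{\omega\in\Omega}\pi(\omega)\,\cE(F_\omega)
\le2n\max_y\bar\cR_y\cdot Z\,\cD(f).
\end{aligned}
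\end{equation}
The equality holds because
$\var_{\pi_x}(f)=pq\,(f(\omega\cup x)-f(\omega\setminus x))^2$, while
$F_\omega(x)=f(\omega)$ for $x\in\omega$. Next, \eqref{eq:restrict},
\eqref{eq:tensor} and \eqref{eq:entvar} for $\pi_x$ give
\[
Z\var_\mu(f)\le\sum_{x\in V}\pi\bigl(\var_{\pi_x}(f)\bigr),\qquad
Z\ent_\mu(f^2)\le\bigl(2+\log(1/p_*)\bigr)\sum_{x\in V}\pi\bigl(\var_{\pi_x}(f)\bigr).
\]
Inserting \eqref{eq:main} and cancelling $Z$ proves both bounds in (b).\qed

\begin{rem}
The term $\omega=\varnothing$ in \eqref{eq:main} is essential when $np\to0$.
Without it, one would need
$\var_\mu(f)\le cp\sum_x\mu\bigl((f(\omega\cup x)-f(\omega))^2\bigr)$, the
inequality invoked at the end of \cite[Section 4.1]{HMT}. This fails in that
regime: for the indicator that $\omega$ meets a fixed set of $\lfloor n/2\rfloor$
vertices, the l.h.s.\ tends to $1/4$ and the r.h.s.\ is at most $cnp$.
\end{rem}

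\subsection{Lower bounds---Proof of Theorem \ref{thm:main}(c) and (d)}
Set $m=\mu(N=1)$, so that
\[
\frac1m=\frac{1-q^n}{npq^{n-1}}=\frac1n\sum_{k=0}^{n-1}q^{-k}.
\]
This average lies between the geometric mean of its terms and the largest of
them. Hence
\begin{equation}\label{eq:m}
q^n\le m\le q^{(n-1)/2}\le e^{-np/4}.
\end{equation}

For (c) we take $f=\one_{\{N=1\}}$, as in \cite{HMT}. The chain leaves $\{N=1\}$
only by branching, so $\cD(f)=m\davg\,p/(1+q)\le mp\,\davg$. Moreover,
$\var_\mu(f)=m(1-m)$, and $\ent_\mu(f^2)=m\log(1/m)\ge mnp/4$ by \eqref{eq:m}.
Taking ratios proves (c).

For (d) we take
\[
f(\omega)=\max_{x,y\in\omega}h(x,y).
\]
Then $F_\varnothing\equiv0$, and
$F_\omega(u)=\max\bigl(f(\omega),\max_{y\in\omega}h(u,y)\bigr)$ for
$\omega\ne\varnothing$. Two maxima differ by at most the largest difference
between corresponding entries. So, for all $\omega\in\Omega$ and $u,v\in V$,
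\[
\bigl(F_\omega(u)-F_\omega(v)\bigr)^2\le\sum_{y\in\omega}\bigl(h(u,y)-h(v,y)\bigr)^2.
\]
We sum this over edges and use $\pi(y\in\omega)=p$. Lemma \ref{lem:id} and
\eqref{eq:meet} give
\[
Z\,\cD(f)\le p^2\sum_{y\in V}\cE\bigl(h(\cdot,y)\bigr)=\tfrac12p^2n^2\,\tmeet.
\]
Keeping only two-particle configurations and applying the Cauchy--Schwarz
inequality, we also have
\[
Z\mu(f^2)\ge\tfrac12p^2q^{n-2}\sum_{x,y\in V}h(x,y)^2
\ge\tfrac12p^2q^{n}n^2\,(\tmeet)^2.
\]
Thus $\mu(f^2)/\cD(f)\ge q^n\,\tmeet$.

Finally, $f$ vanishes on $\{N=1\}$, so $\mu(f\ne0)\le1-q^n$ by \eqref{eq:m}. The
Cauchy--Schwarz inequality gives $\mu(f)^2\le\mu(f\ne0)\,\mu(f^2)$. Jensen's
inequality for the probability measure $f^2\mu/\mu(f^2)$ gives
$\ent_\mu(f^2)\ge-\mu(f^2)\log\mu(f\neq0)$. Consequently,
\[
\var_\mu(f)\ge q^n\mu(f^2),\qquad\ent_\mu(f^2)\ge|\log(1-q^n)|\,\mu(f^2).
\]
Dividing by $\cD(f)$ proves (d) and completes the proof of Theorem
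\ref{thm:main}.\qed

\end{document}
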